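\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{The moduli space of Hitchin pairs as a finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

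\begin{document}
\maketitle

\section*{Introduction}

Moduli spaces of pairs $(\E,\phi)$, where $\E$ is a sheaf on a smooth
projective variety $X$ and $\phi\colon\E\to\E\otimes L$ is a twisted
endomorphism, were constructed in increasing generality by Hitchin
\cite{Hi1}, Nitsure \cite{Ni} and Yokogawa \cite{Yo}. They are usually
not complete. For a line bundle $L$, Schmitt \cite{Sch} compactified
them by considering triples $(\E,\eps,\phi)$, $\eps\in\C$, up to
simultaneous scaling of $\eps$ and $\phi$. His main result
(\cite{Sch}, Thm.~7.1) says that the semistable triples have a
projective moduli space. Its proof consists of a boundedness theorem,
the construction of a parameter space, and a Hilbert--Mumford analysis
on that space.

There is a second approach, in which one removes the nilpotent pairs
with $\eps=0$ from $\{\text{moduli of pairs}\}\times\C$ and divides by
$\C^*$. It goes back to Simpson (\cite{Si3}, \S11) and, in symplectic
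form, to Hausel \cite{Ha}. De Cataldo \cite{dC} proved that the
quotient is projective; see also \cite{dCZ}. Here one needs the moduli
space of pairs, the properness of the Hitchin map, a theorem on
$\C^*$-quotients, and a linearization. The result must then still be
compared with Schmitt's moduli problem. This is done in \cite{dC} for
curves and coprime rank and degree.

The purpose of this note is to prove Schmitt's theorem, for all $X$,
$L$ and Hilbert polynomials, without any of these steps. We choose a
$d$-th root of each coordinate of weight $d$ of the characteristic
polynomial of $\phi$. Together with $\eps$, these roots are homogeneous
coordinates of a point in an ordinary projective space, and this absorbs
the scaling. A triple with such roots is just a sheaf on a fibre of one
explicit projective morphism $Y\to\PP^k$. To forget the roots, we divide
by a finite abelian group. Thus the moduli space is projective because
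it is a finite quotient of a projective scheme.

The only moduli space whose existence we assume is that of ordinary
semistable sheaves (Theorem~\ref{Simpson}). Its construction does use
boundedness and Geometric Invariant Theory, but we need only the
statement, and make no estimate or weight computation for pairs. An
input of this kind has to be expected, since for $\deg L<0$ semistability
forces $\phi=0$ and Schmitt's theorem becomes that of Gieseker and
Maruyama. The second approach rests on the same input, through Simpson's
proof that the Hitchin map is proper (\cite{Si2}, Thm.~6.11). For us,
this properness and the moduli space of pairs are consequences.

The first section illustrates the idea for $X$ a point. We then recall
the moduli problem and introduce the roots. In Sections \ref{spectral}
and \ref{parameter} we construct a projective parameter space for pairs
with roots, and in Section~\ref{action} we divide it by the finite
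group. The theorem is stated and deduced in the last section.

\section*{Acknowledgements}

The moduli problem and the main theorem are Schmitt's. The spectral
correspondence is due to Hitchin \cite{Hi2} and to Beauville, Narasimhan
and Ramanan \cite{BNR}. The idea of obtaining moduli of pairs from moduli
of spectral sheaves is Simpson's (\cite{Si2}, \S6). A relative version
over the affine Hitchin base of a curve is used by Huang and Su
(\cite{HS}, \S3). It is classical that a weighted projective space is a
finite quotient of $\PP^k$ \cite{Do}, and so is the covering defined by
a root of a section (\cite{EV}, \S3). What we add is the observation that
this presentation of the weighted projective space lifts to Schmitt's
moduli functor and proves his theorem.

\section{The case of a point}

If $X$ is a point, a semistable triple is a pair $(\eps,m)$, with $m$ an
$(r\times r)$-matrix, such that $\eps\ne0$ or $m$ is not nilpotent. Let
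$\la^r+a_1\la^{r-1}+\dots+a_r$ be the characteristic polynomial of $m$.
The moduli space is $\Proj\C[\eps,a_1,\dots,a_r]$, where $a_j$ has
weight $j$. If we choose $t_j$ with $t_j^j=a_j$, then $\eps$, $m$ and all
$t_j$ scale with weight one, and semistability says that
$[\eps:t_1:\dots:t_r]$ is a point of $\PP^r$. Forgetting the $t_j$ gives
\[
\Proj\C[\eps,a_1,\dots,a_r]=\PP^r/(\mu_1\times\dots\times\mu_r),
\]
where $\mu_d$ is the group of $d$-th roots of unity.

By Cayley--Hamilton, $m$ defines a sheaf of length $r$ on the zero scheme
of $f=\la^r+\sum t_j^j\la^{r-j}$. Not every such sheaf has
characteristic polynomial $f$, as one sees from scalar matrices. So we
shall have to pass to a closed subscheme of the moduli space of sheaves
before dividing by the group.

\section{Hitchin pairs and their roots}

We work over $\C$. Fix a smooth projective variety $X$ of dimension $n$,
an ample line bundle $\OO_X(1)$, a line bundle $L$, and a Hilbert
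polynomial $P$ belonging to sheaves of rank $r>0$.

Our functors are defined on noetherian $\C$-schemes, and conditions on
the fibres of a family refer to geometric fibres. A natural
transformation $\alpha\colon F\to h_N$ \emph{corepresents} the functor
$F$ if every natural transformation $F\to h_Z$, $Z$ a scheme, equals
$h(\vartheta)\circ\alpha$ for a unique morphism
$\vartheta\colon N\to Z$. It does so \emph{universally} if
$F\times_{h_N}h_T\to h_T$ has the same property for every morphism
$T\to N$ of finite type. We abbreviate $h(\vartheta)\circ\alpha$ to
$\vartheta\alpha$.

\subsection{The moduli problem}

A \emph{Hitchin pair} of type $(L,P)$ is a triple $(\E,\eps,\phi)$, where
$\E$ is a torsion free coherent sheaf on $X$ with Hilbert polynomial
$P_\E=P$, $\eps\in\C$, and $\phi\colon\E\to\E\otimes L$. It is
\emph{equivalent} to $(\E',\eps',\phi')$ if $\eps'=z\eps$ and
$(\E',\phi')\cong(\E,z\phi)$ for some $z\in\C^*$. It is
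\emph{semistable} if
\begin{enumerate}
\item[(S1)] $P_\F/\rk\F\le P/r$ for all $\phi$-invariant subsheaves
$0\ne\F\subsetneq\E$;
\item[(S2)] $\eps\ne0$, or the iterate
$\phi^r\colon\E\to\E\otimes L^r$ is not zero.
\end{enumerate}
It is \emph{stable} if, in addition, the inequalities in (S1) are strict.

A \emph{family} over $S$ is a quadruple $(\E,\eps,\phi,\fM)$ whose fibres
are Hitchin pairs, where $\E$ is an $S$-flat coherent sheaf on
$S\times X$, $\fM$ is a line bundle on $S$, $\eps\in H^0(S,\fM)$, and
$\phi\colon\E\to\E\otimes(\fM\boxtimes L)$. An equivalence of families
consists of isomorphisms of the sheaves $\E$ and of the line bundles
$\fM$ which respect $\eps$ and $\phi$. Let $M^{ss}$ and $M^s$ be the
functors of equivalence classes of semistable and of stable families.

\subsection{The characteristic polynomial}

Since $\E$ need not be locally free and $S$ need not be reduced, we
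include a proof of the following fact.

\begin{Lem}\label{charpoly}
Let $\E$ be an $S$-flat coherent sheaf on $S\times X$ with torsion free
fibres of rank $r$, let $K$ be a line bundle on $S\times X$, and let
$\phi\colon\E\to\E\otimes K$. There is a unique polynomial
\[
\chi_\phi=\la^r+c_1\la^{r-1}+\dots+c_r,\qquad c_i\in H^0(S\times X,K^i),
\]
which is the characteristic polynomial of $\phi$ on the open set $U$
where $\E$ is locally free. It commutes with base change, and
$\chi_\phi(\phi)=0$.
\end{Lem}

\begin{proof}
Let $x\in S\times X$ lie over $s\in S$. By flatness, $x\in U$ if and only
if the fibre $\E_s$ is free at $x$. So the formation of $U$ commutes with
base change. Suppose $x\notin U$. As $X_s$ is regular and $\E_s$ is
torsion free, we have $\depth\OO_{X_s,x}\ge2$ and $\depth(\E_s)_x\ge1$.
The depth of an $S$-flat sheaf at $x$ is the depth of its fibre plus
$\depth\OO_{S,s}$ (\cite{EGA}, 6.3.1). Hence
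$\depth\OO_{S\times X,x}\ge2$ and $\depth\E_x\ge1$.

By the first inequality, sections of line bundles extend uniquely from
$U$ to $S\times X$ (\cite{EGA}, 5.10.5). This gives the $c_i$ and their
compatibility with base change. By the second, all associated points of
$\E$ lie in $U$. The homomorphism
$\chi_\phi(\phi)\colon\E\to\E\otimes K^r$ vanishes on $U$ by
Cayley--Hamilton, so it vanishes everywhere.
\end{proof}

Choose a basis $e_1,\dots,e_k$ of $\bigoplus_{i=1}^rH^0(X,L^i)$ with
$e_j\in H^0(X,L^{d_j})$; the case $k=0$ is allowed. For
$K=\fM\boxtimes L$ we have
$H^0(S\times X,K^i)=H^0(S,\fM^i)\otimes H^0(X,L^i)$. Thus there is a
unique expression
\[
\chi_\phi=\la^r+\sum_{j=1}^k a_j(\phi)\,e_j\,\la^{r-d_j},
\qquad a_j(\phi)\in H^0(S,\fM^{d_j}).
\]
Note that $a_j(z\phi)=z^{d_j}a_j(\phi)$. For a single pair, linear
algebra at the generic point of $X$ shows that $\phi^r=0$ if and only if
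all $a_j(\phi)$ vanish. For a family, therefore, (S2) holds on all fibres
if and only if
\begin{equation}\label{nozero}
\eps,\ a_1(\phi),\ \dots,\ a_k(\phi)\quad\text{have no common zero on }S.
\end{equation}

\subsection{Rooted Hitchin pairs}

A \emph{rooted family} is a semistable family together with sections
\[
t_1,\dots,t_k\in H^0(S,\fM)\qquad\text{such that}\qquad
t_j^{d_j}=a_j(\phi).
\]
We put $t_0:=\eps$. Equivalences of rooted families are required to
respect the $t_j$. Let $R$ be the functor of equivalence classes of
rooted families, and let $u\colon R\to M^{ss}$ forget the roots. The
finite group
\[
\Gamma:=\mu_{d_1}\times\dots\times\mu_{d_k}
\]
acts on $R$ by multiplying $t_1,\dots,t_k$ by roots of unity, and $u$ is
invariant. Over $\Spec\C$, roots always exist, and $\Gamma$ permutes the
possible choices transitively.

\section{Spectral sheaves}\label{spectral}

Recall that a coherent sheaf $\F$ on a polarized projective scheme is
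semistable if it is pure and no nonzero proper subsheaf has a larger
reduced Hilbert polynomial. It is stable if all these subsheaves have a
smaller one. A semistable sheaf has a Jordan--H\"older filtration, and
the sum $\gr\F$ of its stable factors is unique up to isomorphism
(\cite{HL}, Prop.~1.5.2).

\begin{Thm}[Simpson, \cite{Si1}, Thm.~1.21; see also \cite{AK}, \S6]
\label{Simpson}
Let $Y\to B$ be a projective morphism of schemes of finite type over
$\C$, with a relatively ample line bundle. Let $\Sigma(S)$ be the set of
pairs $(b,\F)$, where $b\colon S\to B$ is a morphism and $\F$ is an
$S$-flat coherent sheaf on $S\times_BY$, up to isomorphism, whose fibres
are semistable with Hilbert polynomial $P$.

{\rm i)} The functor $\Sigma$ is universally corepresented by a scheme
$\fS$ which is projective over $B$.

{\rm ii)} The map $\Sigma(\C)\to\fS(\C)$ is surjective. It identifies
$(b,\F)$ and $(b',\F')$ if and only if $b=b'$ and $\gr\F\cong\gr\F'$.

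{\rm iii)} The subfunctor of families of stable sheaves is the preimage
of an open subscheme $\fS^s\subset\fS$.
\end{Thm}

\begin{Rem}
The theorem is usually stated for a relatively very ample line bundle and
in the category of $B$-schemes of finite type. This makes no difference.
One may replace the line bundle by a power, and a target $Z$ by
$Z\times B$. Moreover, a family over an affine noetherian scheme is
defined over a finitely generated subalgebra, uniquely after enlarging
the latter (\cite{EGA}, \S8 and 11.2.6, together with the openness of
(semi)stability, \cite{HL}, Prop.~2.3.1). So transformations to $h_Z$
extend uniquely from schemes of finite type to noetherian schemes.
\end{Rem}

We take $B:=\PP^k$, with coordinates $x_0,\dots,x_k$. Let
$K:=\OO_B(1)\boxtimes L$, and let $\la$ be the tautological section on
the total space of $K$. In this total space, define $Y$ as the zero
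scheme of
\[
f:=\la^r+\sum_{j=1}^k x_j^{d_j}\,e_j\,\la^{r-d_j}.
\]
As $f$ is monic, the projection $\pi\colon Y\to B\times X$ is finite.
Hence $Y\to B$ is projective, and the pullback of $\OO_X(1)$ is
relatively ample. From now on, $\Sigma$ and $\fS$ refer to this family.
For $b\colon S\to B$, a subscript $b$ denotes base change to $S$.

\begin{Lem}\label{dictionary}
Direct image under $\pi_b$ identifies $\Sigma(S)$ with the set of triples
$(b,\E,\phi)$, up to isomorphism of $(\E,\phi)$, where $\E$ is an
$S$-flat coherent sheaf on $S\times X$ and
$\phi\colon\E\to\E\otimes K_b$ satisfies $f_b(\phi)=0$, and where the
fibres are torsion free, have Hilbert polynomial $P$, and satisfy
{\rm(S1)}. Stability corresponds to strict inequalities in {\rm(S1)}.
\end{Lem}

\begin{proof}
The scheme $S\times_BY$ is the relative spectrum of the finite
$\OO_{S\times X}$-algebra $\Sym(K_b^{-1})/(f_b)$. A module over this
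algebra is the same as a sheaf $\E$ with a homomorphism
$\phi\colon\E\to\E\otimes K_b$ such that $f_b(\phi)=0$. This equivalence
$\F\leftrightarrow(\E,\phi)$ commutes with base change and preserves
coherence, $S$-flatness and Hilbert polynomials.

On a fibre, the subsheaves of $\F$ correspond to the $\phi$-invariant
subsheaves of $\E$. The torsion subsheaf of $\E$ is invariant, so $\F$ is
pure of dimension $n$ if and only if $\E$ is torsion free. Finally, the
leading coefficient of the Hilbert polynomial of a torsion free sheaf on
$X$ is a fixed multiple of its rank. So the inequalities defining
(semi)stability are the same on both sides.
\end{proof}

\section{A parameter space for rooted Hitchin pairs}\label{parameter}

\begin{Prop}\label{rooted}
The functor $R$ is isomorphic to the preimage in $\Sigma$ of a closed
subscheme $\fR\subset\fS$. In particular, $\fR$ is a projective scheme,
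and the induced transformation $\nu\colon R\to h_\fR$ universally
corepresents $R$.
\end{Prop}

\begin{proof}
In a rooted family, the sections $t_0,\dots,t_k$ generate $\fM$, by
\eqref{nozero}. To give $(\fM,t_0,\dots,t_k)$, up to a necessarily unique
isomorphism, is thus to give a morphism $b\colon S\to B$, with
$\fM=b^*\OO_B(1)$ and $t_j=b^*x_j$. The equations for the roots become
\begin{equation}\label{roots}
a_j(\phi)=b^*x_j^{d_j},\qquad j=1,\dots,k.
\end{equation}
They say that $\chi_\phi=f_b$, so they imply $f_b(\phi)=0$ by
Lemma~\ref{charpoly}. Conversely, \eqref{roots} implies \eqref{nozero}
for $\eps=b^*x_0$. By Lemma~\ref{dictionary}, $R$ is therefore the
subfunctor of $\Sigma$ defined by \eqref{roots}.

Let $V$ be the total space of the vector bundle
$\bigoplus_{j=1}^k\OO_B(d_j)$. For any $(b,\E,\phi)\in\Sigma(S)$, the
sections $a_j(\phi)-b^*x_j^{d_j}$ define a morphism $S\to V$. By
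Lemma~\ref{charpoly}, this is a natural transformation $\Sigma\to h_V$.
It factors through a morphism $\fS\to V$. Let $\fR$ be the scheme
theoretic preimage of the zero section. An element of $\Sigma(S)$
satisfies \eqref{roots} exactly when its morphism $S\to\fS$ factors
through $\fR$. Hence $R=\Sigma\times_{h_\fS}h_\fR$, and the remaining
assertions follow from Theorem~\ref{Simpson}~i).
\end{proof}

\section{The $\Gamma$-action on $\fR$}\label{action}

We use the basic facts on quotients by finite groups (\cite{SGA},
Exp.~V, \S1). A finite invariant morphism $p\colon S'\to S$ with
$\OO_S=(p_*\OO_{S'})^\Gamma$ is a \emph{quotient}: it is surjective, its
fibres are the orbits, and every invariant morphism from $S'$ factors
uniquely through it. In particular, $p$ is an epimorphism. Since we can
average over $\Gamma$, every base change of $p$ is again a quotient. A
projective scheme with a $\Gamma$-action has a projective quotient,
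namely $\Proj$ of the invariants in the section ring of
$\bigotimes_{\gamma}\gamma^*A$, for $A$ ample.

As $\nu$ corepresents $R$, the action of $\Gamma$ on $R$ induces a unique
action on $\fR$ for which $\nu$ is equivariant. Let
\[
\rho\colon\fR\lra\M^{ss}:=\fR/\Gamma
\]
be the quotient. The scheme $\M^{ss}$ is projective.

\begin{Prop}\label{descent}
There is a natural transformation $\tau\colon M^{ss}\to h_{\M^{ss}}$ with
$\tau u=\rho\nu$, and it universally corepresents $M^{ss}$.
\end{Prop}

\begin{proof}
Let $\xi=(\E,\eps,\phi,\fM)$ be a semistable family over $S$. Let
$p\colon S'\to S$ be the scheme of its roots, that is, the closed
subscheme of the total space of $\fM^{\oplus k}$ with equations
$t_j^{d_j}=a_j(\phi)$. Locally on $S$, the module $p_*\OO_{S'}$ is free on
the monomials $t_1^{m_1}\cdots t_k^{m_k}$, $0\le m_j<d_j$. The group
$\Gamma$ acts on each of these by a character, which is trivial only for
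the monomial $1$. So $p$ is a quotient by $\Gamma$.

The tautological roots turn $p^*\xi$ into a rooted family $\xi'$ with
$\gamma^*\xi'=\gamma\cdot\xi'$ for $\gamma\in\Gamma$. Thus
$\nu(\xi')\colon S'\to\fR$ is equivariant, and there is a unique morphism
$\tau(\xi)\colon S\to\M^{ss}$ with
\begin{equation}\label{deftau}
\tau(\xi)\circ p=\rho\circ\nu(\xi').
\end{equation}
The construction of $(S',\xi')$ respects equivalences and base change, so
$\tau$ is a natural transformation. A choice of roots for $\xi$ is a
section of $p$. Composing \eqref{deftau} with this section gives
$\tau u=\rho\nu$.

Now let $\tau'\colon M^{ss}\to h_Z$ be any natural transformation. Then
$\tau'u=\theta\nu$ for a unique morphism $\theta\colon\fR\to Z$. Since $u$
is invariant, uniqueness shows that $\theta$ is invariant. Hence there is
a unique $\vartheta\colon\M^{ss}\to Z$ with
\begin{equation}\label{deftheta}
\tau'u=\vartheta\rho\nu.
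\end{equation}
For $\xi$ as above, we find
\[
\tau'(\xi)\circ p=\tau'(u(\xi'))=\vartheta\circ\rho\circ\nu(\xi')
=\vartheta\circ\tau(\xi)\circ p.
\]
As $p$ is an epimorphism, $\tau'=\vartheta\tau$. Conversely, this equation
implies \eqref{deftheta}, so it determines $\vartheta$.

Finally, let $T\to\M^{ss}$ be of finite type, and pull back $M^{ss}$, $R$
and $\fR$ to $T$. Then $\nu$ is still corepresenting, by
Proposition~\ref{rooted}, and $\rho$ is still a quotient. So the
preceding paragraph applies unchanged.
\end{proof}

\section{The moduli space}

\subsection{S-equivalence and the main theorem}

Let $(\E,\eps,\phi)$ be a semistable Hitchin pair. A
\emph{Jordan--H\"older filtration} is a filtration of $\E$ by
$\phi$-invariant subsheaves whose factors are torsion free, have reduced
Hilbert polynomial $P/r$, and satisfy (S1) strictly. After a choice of
roots, these are precisely the Jordan--H\"older filtrations of the
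spectral sheaf $\F$. So they exist, and the sum $\gr(\E,\phi)$ of the
factors, which corresponds to $\gr\F$, is unique up to isomorphism. It
has the same characteristic polynomial as $(\E,\phi)$, as one sees at the
generic point of $X$. Together with $\eps$, it is therefore again a
semistable Hitchin pair.

Two semistable Hitchin pairs $(\E,\eps,\phi)$ and $(\E',\eps',\phi')$ are
\emph{S-equivalent} if these graded pairs are equivalent, that is, if for
some $z\in\C^*$
\begin{equation}\label{Sequiv}
\eps'=z\eps\qquad\text{and}\qquad\gr(\E',\phi')\cong\gr(\E,z\phi).
\end{equation}

\begin{Thm}[Schmitt]\label{main}
There are a projective scheme $\M^{ss}$, an open subscheme $\M^s$, and a
natural transformation $\tau\colon M^{ss}\to h_{\M^{ss}}$ with the
following properties.

{\rm i)} Every natural transformation $M^{ss}\to h_Z$, $Z$ a scheme, is of
the form $h(\vartheta)\circ\tau$ for a unique morphism
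$\vartheta\colon\M^{ss}\to Z$.

{\rm ii)} The restriction of $\tau$ makes $\M^s$ a coarse moduli space
for $M^s$.

{\rm iii)} The map $\tau(\C)$ induces a bijection from the set of
S-equivalence classes of semistable Hitchin pairs of type $(L,P)$ to the
set of closed points of $\M^{ss}$.
\end{Thm}

\begin{proof}
Take $\M^{ss}=\fR/\Gamma$. Part i) is contained in
Proposition~\ref{descent}.

iii) The map $\tau(\C)$ is surjective, because $\tau u=\rho\nu$ and both
$\nu$ and $\rho$ are surjective on $\C$-points. Write rooted pairs as
$(\E,\phi,t)$, with $t=(t_0,\dots,t_k)\in\C^{k+1}$, and recall that
$(\E,\phi,t)$ is equivalent to $(\E,z\phi,zt)$. By
Theorem~\ref{Simpson}~ii), two rooted pairs have the same image in $\fR$
if and only if, for some $z\in\C^*$,
\begin{equation}\label{Requiv}
t'=zt\qquad\text{and}\qquad\gr(\E',\phi')\cong\gr(\E,z\phi).
\end{equation}
The fibres of $\rho$ are the $\Gamma$-orbits. So two semistable Hitchin
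pairs have the same image in $\M^{ss}$ if and only if they admit roots
satisfying \eqref{Requiv}. This implies \eqref{Sequiv}. Conversely,
\eqref{Sequiv} gives $a_j(\phi')=z^{d_j}a_j(\phi)$. If $t$ is any choice
of roots for the first pair, then $zt$ is one for the second, and
\eqref{Requiv} holds.

ii) The open set $\fR^s:=\fR\cap\fS^s$ is $\Gamma$-invariant, since
stability does not involve the roots. So it is the preimage of an open
subscheme $\M^s\subset\M^{ss}$. In the notation of \eqref{deftau}, a
family $\xi$ is stable if and only if $\xi'$ is, because $p$ is
surjective. By Theorem~\ref{Simpson}~iii) and Lemma~\ref{dictionary},
this means that $\nu(\xi')$ maps into $\fR^s$, or equivalently that
$\tau(\xi)$ maps into $\M^s$. Thus $M^s$ is the preimage of $\M^s$ under
$\tau$, and $\M^s$ corepresents it by Proposition~\ref{descent}. A stable
pair is its own graded pair, so $M^s(\C)\to\M^s(\C)$ is bijective
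by~iii).
\end{proof}

By i), the scheme $\M^{ss}$ is canonically isomorphic to the moduli space
$\M^{ss}_{(L,P)}$ of \cite{Sch}.

\subsection{The $\C^*$-action and the open part}

Proposition~\ref{descent}, applied to $T=\C^*\times\M^{ss}$, shows that
$(\E,\eps,\phi)\mapsto(\E,\eps,z\phi)$ defines an action of $\C^*$ on
$\M^{ss}$. The condition $\eps\ne0$ defines the invariant open subset
$\{x_0\ne0\}$ of $\fR$, and hence an open subscheme
$\M_{\ne0}\subset\M^{ss}$. In a family mapping into it, $\eps$
trivializes $\fM$. By the same proposition, $\M_{\ne0}$ corepresents the
functor of pairs $(\E,\phi)$ satisfying (S1). This recovers the
quasi-projective moduli space of \cite{Ni} and \cite{Yo} for the line
bundle $L$.

\subsection{The Hitchin map}

The structure morphism $\fR\to B$ is equivariant for the action of
$\Gamma$ on the coordinates $x_1,\dots,x_k$. On the quotients it induces
\[
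\M^{ss}\lra B/\Gamma=\Proj\C[x_0,x_1^{d_1},\dots,x_k^{d_k}]
=\PP(1,d_1,\dots,d_k),
\]
which sends $(\E,\eps,\phi)$ to $[\eps:a_1(\phi):\dots:a_k(\phi)]$. This
is the extended Hitchin map, defined in \cite{Sch} for curves and here in
every dimension. As a morphism of projective schemes, it is projective.
Restricting to $\{x_0\ne0\}$, we conclude that the usual Hitchin map
$\M_{\ne0}\to\bigoplus_{i=1}^rH^0(X,L^i)$ is projective as well.

\end{document}
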